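\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}

\begin{document}

\title{A short proof of regularity for Bruhat links in total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hersh proved the conjecture of Fomin and Shapiro that the links of the Bruhat cells in the totally nonnegative part of a maximal unipotent subgroup are regular CW complexes homeomorphic to balls. We give a short proof, for every finite Lie type and every Bruhat interval. It needs neither the sequence of collapses in the original proof nor the generalized Poincar\'e conjecture, on which the later proofs rest. The only input from total positivity is Lusztig's description of the cells.
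\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the following theorem, which was conjectured by Fomin and Shapiro \cite{FS} and first proved by Hersh \cite{He}.

\begin{theorem}\label{main}
Let $G$ be a simply connected semisimple group, split over $\RR$, with opposite Borel subgroups $B,B^-$ and Weyl group $W$. Let $Y$ be the totally nonnegative part of the unipotent radical of $B$. Put $Y_w^o=Y\cap B^-wB^-$ and $Y_w=\bigcup_{z\le w}Y_z^o$.

For all $u<w$ in $W$, the link of $Y_u^o$ in $Y_w$ is homeomorphic to a closed ball of dimension $\ell(w)-\ell(u)-1$. Its intersections with the $Y_z^o$, for $u<z\le w$, are the cells of a regular CW complex whose closure poset is the Bruhat interval $(u,w]$.
\end{theorem}

Taking $u$ to be the identity $e$ gives the link of the identity in $Y_w$, and the other choices of $u$ give the links of the cells of that complex. For $G=SL_n$, the space $Y$ consists of the unipotent upper triangular matrices with no negative minor. The theorem answers a question of Bernstein, recorded in \cite{Bj}, which asks for regular CW complexes that realize Bruhat intervals and occur in nature.

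Hersh builds the link of the identity from a simplex by a long sequence of collapses, checking that each one preserves regularity. A second proof is due to Galashin, Karp and Lam \cite{GKL}, and a third, which covers Kac--Moody groups, to Bao and He \cite{BH}. These two proofs work within the theory of the totally nonnegative flag variety. They show by induction that a link is a manifold bounded by a sphere, and then apply the generalized Poincar\'e conjecture, that is, the theorems of Smale, Freedman and Perelman. Davis, Hersh and Miller \cite{DHM} describe another route, which assumes that the fibers of Lusztig's parametrization are contractible and uses approximation of maps by homeomorphisms.

We keep the inductive scheme of \cite{GKL} and \cite{BH}, but give each of its steps a short elementary proof. The last step is supplied by the following criterion.

\begin{theorem}\label{criterion}
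Let $M$ be a compact topological manifold with boundary whose interior is homeomorphic to $\RR^n$, where $n\ge1$. Then $M$ is homeomorphic to the cone on $\partial M$. In particular, if $\partial M$ is a sphere then $M$ is a closed ball.
\end{theorem}

If the interior were only assumed to be contractible, the last sentence would be a form of the generalized Poincar\'e conjecture. As it stands, the criterion follows from two classical arguments of Brown \cite{Br1,Br2}, and we claim no novelty for it. We prove it in full in Section~\ref{criterion-section}, to show how little topology Theorem~\ref{main} requires. Section~\ref{background-section} lists the facts that we quote, Section~\ref{slice-section} constructs the links, and Section~\ref{proof-section} proves Theorem~\ref{main}.

\subsection{Proof overview}

We regard $Y$ as a subset of the flag manifold and proceed in three steps.

First, for $u\le w$ the cell $Y_w^o$ lies in the standard affine chart centered at $u$ (Lemma~\ref{in-chart}). Fomin and Shapiro deduced this from a deep positivity theorem for generalized minors \cite[\S2]{FS}. Here it comes from two identities in $SL_2$. The chart is a product, and connectedness forces $Y_w^o$ to split as $Y_u^o\times Z_{u,w}^o$. This product structure is due to \cite[\S4]{FS}, and the argument with connected components is taken from \cite[\S3]{BH}.

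Second, each open stratum of a link is a Euclidean space (Lemma~\ref{open-cell}). The proof follows the familiar recursion on right descents for intersections of opposite Schubert cells \cite{De}. Such recursions also underlie the cell decomposition and the parametrizations of the totally nonnegative flag variety in \cite{Ri,MR}. We do not need those results, because the first step already contains all the positivity that the recursion uses.

Third, the link for $(u,w)$ is locally the product of a Euclidean space with the cone on the link for $(z,w)$, where $z>u$ (Lemma~\ref{local}). This is an application of the implicit function theorem. By induction the link is a manifold, its boundary is a sphere by a theorem of Bj\"orner and Wachs, and Theorem~\ref{criterion} applies.

\subsection{Further applications}

The last sentence of Theorem~\ref{criterion} is the statement \cite[Theorem 2.2]{BH}, which is obtained there from the generalized Poincar\'e conjecture and is quoted in later work such as \cite{HX}. Section~\ref{criterion-section} can therefore replace the Poincar\'e conjecture wherever it enters through that statement.

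\section{Background and Terminology}\label{background-section}

\subsection{Background on regular CW complexes and Bruhat order}

A partition of a Hausdorff space into finitely many cells is a {\it regular CW complex} if, for each cell $\sigma$, the closure $\overline\sigma$ is a union of cells and the pair $(\overline\sigma,\sigma)$ is homeomorphic to a closed ball together with its interior. The {\it closure poset} is the set of nonempty cells, ordered by inclusion of closures.

A regular CW complex is homeomorphic to the order complex of its closure poset \cite{Bj}, and the order complex of an open Bruhat interval is a sphere \cite{BW}. We use these results in the following form.

\begin{theorem}[Bj\"orner, Bj\"orner--Wachs]\label{sphere}
Let $u<w$ with $\ell(w)-\ell(u)\ge2$. A regular CW complex whose closure poset is the open Bruhat interval $(u,w)$ is homeomorphic to a sphere of dimension $\ell(w)-\ell(u)-2$.
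\end{theorem}

We also use the {\it lifting property} \cite[Proposition 2.2.7]{BB}: if $u\le w$ and $s$ is a simple reflection with $ws<w$, then $\min(u,us)\le ws$ and $\max(u,us)\le w$. The same holds with $s$ on the left.

\subsection{Background on the flag manifold}

All groups and varieties are taken with their real points and the usual topology. Let $N,N^-$ be the unipotent radicals of $B,B^-$, and let $T=B\cap B^-$. For each simple root $\alpha_i$, fix a corresponding homomorphism $SL_2\to G$, and let $x_i(t)$, $y_i(t)$, $\alpha_i^\vee(t)$ be the images of
\[
\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
Let $X=G/B^-$. For $u\in W$ choose a representative $\dot u\in G$, and write $o_u=\dot uB^-\in X$. Define
\[
X_u=N^-o_u,\qquad X^u=No_u,\qquad R_{u,w}=X^u\cap X_w,\qquad O_u=\dot uNo_e,
\]
\[
N_u^+=\dot uN\dot u^{-1}\cap N,\qquad N_u^-=\dot uN\dot u^{-1}\cap N^-.
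\]
The following facts about the Bruhat decomposition are standard; see \cite[\S\S14, 21]{Bo} and \cite{De}.

\begin{enumerate}
\item[(F1)] The Schubert cells $X_w$ partition $X$, and so do the opposite cells $X^u$. They are submanifolds, $X_w$ of dimension $\ell(w)$ and $X^u$ of codimension $\ell(u)$. The set $R_{u,w}$ is empty unless $u\le w$, and in that case it is a manifold of dimension $\ell(w)-\ell(u)$.
\item[(F2)] The set $O_u$ is open. The groups $\dot uN\dot u^{-1}$, $N_u^-$, $N_u^+$ act simply transitively on $O_u$, $X_u$, $X^u$ respectively. Multiplication, in either order, is a diffeomorphism from $N_u^-\times N_u^+$ onto $\dot uN\dot u^{-1}$.
\item[(F3)] Let $s$ be a simple reflection, let $P=B^-\cup B^-\dot sB^-$, and let $\theta:X\to G/P$ be the projection. If $v<vs$, then $\theta$ maps each of $X_v$ and $X^{vs}$ homeomorphically onto its image, and
\[
\theta^{-1}\theta(X_v)=X_v\sqcup X_{vs},\qquad
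\theta^{-1}\theta(X^{vs})=X^{vs}\sqcup X^v.
\]
\end{enumerate}

For $t>0$, let $\delta_t$ be the element of the identity component of $T$ on which every simple root takes the value $t$. We call the resulting action of $\RR_{>0}$ on $X$ {\it dilation}. It preserves every connected component of every $R_{u,w}$.

Identify $X^u$ with the Lie algebra of $N_u^+$ by $\xi\mapsto\exp(\xi)o_u$. Choose an inner product for which the root spaces are orthogonal, and let $S^u\subset X^u$ be the unit sphere. On the root space of $\beta$, the element $\delta_t$ acts by $t^{\operatorname{ht}\beta}$, and all these exponents are positive. So every dilation orbit in $X^u\setminus\{o_u\}$ crosses $S^u$ exactly once, and does so transversally. In this way $X^u$ is the open cone on $S^u$, with apex $o_u$. In the analogous coordinates on $X_u$ the exponents are negative, so
\begin{equation}\label{limit}
\lim_{t\to\infty}\delta_tp=o_u\qquad\text{for all }p\in X_u.
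\end{equation}

\subsection{Background in total positivity}

The space $Y$ is the submonoid of $N$ generated by the $x_i(t)$ with $t\ge0$. From now on we identify $N$ with the open subset $X^e$ of $X$ by $n\mapsto no_e$. Then $N\cap B^-wB^-=R_{e,w}$. We need only the following basic results of Lusztig; see \cite{Lu} and \cite[Propositions 1.1, 2.7, 2.8]{FS}.

\begin{theorem}[Lusztig]\label{lusztig}
For any reduced word $(i_1,\dots,i_d)$ for $w$,
\[
Y_w^o=\{x_{i_1}(t_1)\cdots x_{i_d}(t_d): t_1,\dots,t_d>0\}.
\]
This set is a connected component of $R_{e,w}$, and its closure in $N$ is $Y_w$.
\end{theorem}

In particular $Y_w^o$ is open in $X_w$ and stable under dilation.

Following \cite{FS}, the {\it link} of $Y_u^o$ in $Y_w$ is obtained by choosing a point $q\in Y_u^o$ and intersecting $Y_w$ with a small sphere about $q$ in the transversal slice $N_u^+q$. Fomin and Shapiro write their slices as cosets on the other side. The antiautomorphism of $N$ that fixes every $x_i(t)$ exchanges the two conventions and replaces $u,w$ by their inverses.

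\begin{example}
For $SL_3$, let $a,b,c$ be the matrix entries in positions $(1,2)$, $(2,3)$, $(1,3)$. Then $Y$ is given by $a,b\ge0$ and $0\le c\le ab$. For $u=s_1$ and $q=x_1(1)$, the slice is the plane $a=1$, which meets $Y$ in the sector $0\le c\le b$. The link is an arc with endpoints in $Y^o_{s_2s_1}$ and $Y^o_{s_1s_2}$.
\end{example}

\section{A criterion for recognizing balls}\label{criterion-section}

The first half of the proof below is Connelly's proof \cite{Co} of Brown's collar theorem \cite{Br2}. The second half is Brown's method of shrinking a nested intersection of cells \cite{Br1}.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Form the compact metrizable space $M^+=M\cup(\partial M\times[0,1])$ by identifying each $b\in\partial M$ with $(b,0)$. The quotient $M^+/M$ is the cone on $\partial M$, so it suffices to show that $M\cong M^+\cong M^+/M$.

Cover $\partial M$ by open sets $V_1,\dots,V_m$, each having an open product neighborhood $V_j\times(-2,0]$ in $M$. Together with the attached cylinder, these give open subsets $V_j\times(-2,1]$ of $M^+$. Choose a partition of unity $\lambda_1,\dots,\lambda_m$ on $\partial M$ such that $\lambda_j$ has compact support in $V_j$. Put $\mu_j=\lambda_1+\dots+\lambda_j$ and
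\[
M_j=M\cup\{(b,t):0\le t\le\mu_j(b)\},
\]
so that $M_0=M$ and $M_m=M^+$. In the $j$-th product, stretch each segment $\{b\}\times[-1,\mu_{j-1}(b)]$ affinely onto $\{b\}\times[-1,\mu_j(b)]$, and leave all other points fixed. Nothing moves outside the compact set $\operatorname{supp}\lambda_j\times[-1,1]$, so this is a homeomorphism $M_{j-1}\to M_j$. The composite is a homeomorphism $M\to M^+$ taking $\partial M$ onto $\partial M\times\{1\}$.

For $k\ge1$, consider the open subset $U_k=M\cup(\partial M\times[0,1/k))$ of $M^+$. We have just shown that $U_1$ is homeomorphic to the interior of $M$. Rescaling the cylinder gives $U_k\cong U_1\cong\RR^n$. The closure $K_k$ of $U_{k+1}$ is a compact subset of $U_k$, and $\bigcap_kK_k=M$.

Fix a metric on $M^+$. Starting from $h_0=\mathrm{id}$, we define homeomorphisms $h_k=h_{k-1}\circ g_k$ of $M^+$, where $g_k$ has compact support in $U_k$, so that
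\[
\operatorname{diam}h_k(K_k)<1/k.
\]
This is possible because $h_{k-1}$ is continuous, and a compactly supported radial homeomorphism of $U_k\cong\RR^n$ will carry $K_k$ into any prescribed neighborhood of the origin.

For $j\ge k$, the map $h_j$ agrees with $h_k$ outside $K_k$, and $h_j(K_k)=h_k(K_k)$. Hence the $h_j$ converge uniformly to a continuous map $h:M^+\to M^+$, which is surjective by compactness. It satisfies
\[
h=h_k\ \text{ outside }K_k,\qquad h(K_k)\subseteq h_k(K_k).
\]
The second property shows that $h(M)$ is a single point. If $p\notin M$, then $p\notin K_k$ for some $k$, and the two properties together show that no other point has the same image as $p$. So $h$ induces a continuous bijection from the compact space $M^+/M$ to the Hausdorff space $M^+$, and this is a homeomorphism.
\end{proof}

\section{Transversal slice lemmas}\label{slice-section}

By (F2), each $p\in O_u$ can be written uniquely as $p=abo_u$ and as $p=b'a'o_u$, with $a,a'\in N_u^-$ and $b,b'\in N_u^+$. Define
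\[
\pi_u(p)=a'o_u\in X_u,\qquad \rho_u(p)=bo_u\in X^u,\qquad \kappa_u=(\pi_u,\rho_u).
\]
Thus $\pi_u$ is a retraction onto $X_u$ whose fibers are the $N_u^+$-orbits, and $\rho_u$ is a retraction onto $X^u$ whose fibers are the $N_u^-$-orbits. The next lemma goes back to \cite{KL}; in this form it is found in \cite{KWY}.

\begin{lemma}\label{chart}
The map $\kappa_u:O_u\to X_u\times X^u$ is a $T$-equivariant diffeomorphism. It takes $X_w\cap O_u$ onto $X_u\times R_{u,w}$, and $R_{v,w}\cap O_u$ onto $R_{v,u}\times R_{u,w}$. In particular, $X_w$ misses $O_u$ unless $u\le w$.
\end{lemma}

\begin{proof}
The equation $ab=b'a'$ says that $(b')^{-1}a=a'b^{-1}$. Given $a'$ and $b$, it has a unique solution $(a,b')$ by (F2), and this solution depends smoothly on $(a',b)$. So $\kappa_u$ is a diffeomorphism. It is equivariant because $T$ normalizes $N_u^\pm$ and fixes $o_u$. Finally, $\rho_u(p)\in N^-p$ lies in the same Schubert cell as $p$, and $\pi_u(p)\in Np$ lies in the same opposite cell as $p$.
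\end{proof}

\begin{lemma}\label{in-chart}
If $u\le w$, then $Y_w^o\subseteq O_u$.
\end{lemma}

\begin{proof}
Let $c,t>0$ and $m=1+ct$. Multiplying $2\times2$ matrices gives
\begin{align}
y_i(c)\,x_i(t)&=x_i(t/m)\,y_i(cm)\,\alpha_i^\vee(1/m),\label{first}\\
x_i(t)&=y_i(1/t)\,r\,y_i(1/t),\label{second}
\end{align}
where $r$ is the image of $\left(\begin{smallmatrix}0&t\\-1/t&0\end{smallmatrix}\right)$, a representative of $s_i$. Also $y_i(c)$ commutes with $x_j(t)$ for $j\ne i$, and conjugation by $\alpha_i^\vee(1/m)$ rescales the parameter of each $x_j$ by a positive number. Using \eqref{first}, we can therefore move $y_i(c)$ to the right through a product $x_{i_1}(t_1)\cdots x_{i_d}(t_d)$, keeping all parameters positive, until it is absorbed in $B^-$. So, as subsets of $X$,
\begin{equation}\label{stable}
y_i(c)\,Y_v^o\subseteq Y_v^o\qquad\text{for all }c>0\text{ and }v\in W.
\end{equation}

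Now induct on $\ell(w)$, the case $w=e$ being trivial. Choose $s=s_i$ with $sw<w$, and write a given $p\in Y_w^o$ as $x_i(t)p'$ with $t>0$ and $p'\in Y_{sw}^o$.

If $su>u$, then $u\le sw$, so $p'\in O_u$ by induction. In this case $x_i(t)\in\dot uN\dot u^{-1}$, so $p\in O_u$.

If $su<u$, then $su\le sw$, so $y_i(1/t)p'\in O_{su}$ by \eqref{stable} and induction. Hence $r\,y_i(1/t)p'\in O_u$. In this case $y_i(1/t)\in\dot uN\dot u^{-1}$, so $p\in O_u$ by \eqref{second}.
\end{proof}

For $u\le w$ we may now put $Z_{u,w}^o=\rho_u(Y_w^o)$. Note that $Z_{u,u}^o=\{o_u\}$. In what follows, a bar denotes closure in $X$.

\begin{proposition}\label{product}
Let $u\le w$.
\begin{enumerate}
\item[(a)] The set $Z_{u,w}^o$ is a connected component of $R_{u,w}$, and $\kappa_u(Y_w^o)=Y_u^o\times Z_{u,w}^o$.
\item[(b)] $Z_{u,w}^o=\overline{Y_w^o}\cap R_{u,w}$.
\end{enumerate}
\end{proposition}

\begin{proof}
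By Theorem~\ref{lusztig} and Lemma~\ref{in-chart}, $Y_w^o$ is a component of $R_{e,w}\cap O_u$. By Lemma~\ref{chart}, its image under $\kappa_u$ is the product of a component $A$ of $R_{e,u}$ with a component of $R_{u,w}$, and the latter is $Z_{u,w}^o$ by definition. The set $Y_u^o$ lies in $\overline{Y_w^o}$ and is fixed pointwise by $\pi_u$, so $Y_u^o\subseteq\overline A\cap R_{e,u}=A$. Both are components of $R_{e,u}$, so they are equal. This proves (a).

For $p\in R_{u,w}$ we have $\kappa_u(p)=(o_u,p)$, and $o_u\in\overline{Y_u^o}$ by \eqref{limit}. So (a) shows that $p\in\overline{Y_w^o}$ if and only if $p\in\overline{Z_{u,w}^o}$. Since $Z_{u,w}^o$ is closed in $R_{u,w}$, this proves (b).
\end{proof}

\begin{definition}
For $u<w$, put
\[
Z_{u,w}=\bigsqcup_{u\le z\le w}Z_{u,z}^o,\qquad
L_{u,w}^o=Z_{u,w}^o\cap S^u,\qquad
L_{u,w}=Z_{u,w}\cap S^u=\bigsqcup_{u<z\le w}L_{u,z}^o.
\]
\end{definition}

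Let $q\in Y_u^o$. By Lemma~\ref{chart} and Proposition~\ref{product}(a), $\rho_u$ is a diffeomorphism from the slice $N_u^+q=\pi_u^{-1}(q)$ onto $X^u$. It takes $q$ to $o_u$, and it takes $Y_w\cap N_u^+q$ onto $Z_{u,w}$, stratum by stratum. As the slice lies in $N$ and $Y_w$ is closed in $N$, the set $Z_{u,w}$ is closed in $X^u$. Hence $L_{u,w}$ is compact.

Dilation preserves each $Z_{u,z}^o$. So $Z_{u,w}$ is the open cone on $L_{u,w}$, with $Z_{u,w}^o\cong L_{u,w}^o\times\RR_{>0}$, and spheres of all radii about $o_u$ cut out the same stratified space. Thus $L_{u,w}$ is the link of $Y_u^o$ in $Y_w$.

\begin{remark}
For $u=e$, the normalization in \cite{He} is that Lusztig's parameters sum to $1$. Since $\delta_t$ multiplies this sum by $t$, that is another cross-section of the same cone. More generally, the Schubert cells are the orbits of an algebraic group and so form a Whitney stratification. Any other normal slice or metric therefore gives the same link up to stratified homeomorphism \cite[Part I, \S1.4]{GM}. We do not use this below.
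\end{remark}

\section{Proof of the Fomin--Shapiro Conjecture}\label{proof-section}

\subsection{The open strata of $L_{u,w}$}

\begin{lemma}\label{open-cell}
If $u<w$, then $L_{u,w}^o\cong\RR^{\ell(w)-\ell(u)-1}$, and hence $Z_{u,w}^o\cong\RR^{\ell(w)-\ell(u)}$.
\end{lemma}

\begin{proof}
We regard $L_{u,w}^o$ as the space of dilation orbits in $Z_{u,w}^o$, and induct on $2\ell(w)-\ell(u)$. Choose a simple reflection $s=s_i$ with $ws<w$.

Suppose first that $z=us>u$. Then $z\le w$ by the lifting property. We have $N_u^-\subseteq N_z^-$, because the only root $\beta$ with $u^{-1}\beta>0$ and $z^{-1}\beta<0$ is $u\alpha_i$, which is positive. Each $p\in Y_w^o$ lies in $O_z$ by Lemma~\ref{in-chart}, and $\rho_u(p)$ lies in the $N_z^-$-orbit of $p$. Hence $\rho_u(p)\in O_z$ and $\rho_z(\rho_u(p))=\rho_z(p)$. So $Z_{u,w}^o$ is a component of $R_{u,w}\cap O_z$, and its image under $\rho_z$ is $Z_{z,w}^o$. Lemma~\ref{chart} now gives a homeomorphism
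\[
\kappa_z:Z_{u,w}^o\to A\times Z_{z,w}^o
\]
commuting with dilation, where $A$ is a component of $R_{u,z}$. This $A$ is a connected $1$-manifold in $X^u\setminus\{o_u\}$. The dilation orbits are open in it, so it is a single orbit, a copy of $\RR_{>0}$. Passing to orbit spaces gives $L_{u,w}^o\cong Z_{z,w}^o$. The right side is a point if $z=w$, and otherwise it is homeomorphic to $\RR^{\ell(w)-\ell(u)-1}$ by induction.

Now suppose that $us<u$, so that $us<ws$. By (F3), there is a continuous $T$-equivariant map $\phi:X_w\to X_{ws}$ sending each point to the unique point of $X_{ws}$ in its $\theta$-fiber. Likewise there is a continuous map $\psi:X^{us}\to X^u$ sending each point to the unique point of $X^u$ in its fiber. If $p\in R_{u,w}$, then $p$ is the only point of $X^u$ in its fiber and $\phi(p)\ne p$, so $\phi(p)\in X^{us}$. In the same way $\psi$ takes $R_{us,ws}$ into $X_w$. Thus $\phi$ and $\psi$ restrict to mutually inverse homeomorphisms between $R_{u,w}$ and $R_{us,ws}$.

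In the group $N$ we have $Y_w^o=Y_{ws}^o\,x_i(\RR_{>0})$. As $x_i(t)\in P$, it follows that $\phi(Y_w^o)=Y_{ws}^o$. By continuity and Proposition~\ref{product}(b), $\phi(Z_{u,w}^o)\subseteq Z_{us,ws}^o$. Equality holds because both sides are components of $R_{us,ws}$. Passing to orbit spaces gives $L_{u,w}^o\cong L_{us,ws}^o$, and induction finishes the proof.
\end{proof}

\subsection{The local structure of $L_{u,w}$}

\begin{lemma}\label{local}
Let $u<z<w$ and $k=\ell(z)-\ell(u)-1$. Each point of $L_{u,z}^o$ has an open neighborhood in $L_{u,w}$ homeomorphic to an open subset of $\RR^k\times Z_{z,w}$, in such a way that $L_{u,w}^o$ corresponds to $\RR^k\times Z_{z,w}^o$.
\end{lemma}

\begin{proof}
Fix $q\in Y_u^o$ and let $\Sigma=\kappa_u^{-1}(\{q\}\times S^u)$. This is a smooth sphere in the slice through $q$, and $\rho_u$ identifies $\Sigma\cap Y_w$ with $L_{u,w}$. Let $p\in\Sigma\cap Y_z^o$ be the given point.

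In the coordinates $\kappa_u$, the Schubert cell $X_z$ is $X_u\times R_{u,z}$, and $R_{u,z}$ is a union of dilation orbits, each transverse to $S^u$. Hence $\Sigma$ is transverse to $X_z$ in $X$. Since $X_z$ is a fiber of the submersion $\rho_z:O_z\to X^z$, the restriction of $\rho_z$ to $\Sigma\cap O_z$ is a submersion at $p$. Also $\dim\Sigma-\dim X^z=k$. By the implicit function theorem, there are an open neighborhood $V$ of $p$ in $\Sigma\cap O_z$ and a map $g:V\to\RR^k$ such that $(g,\rho_z)$ is a diffeomorphism from $V$ onto an open subset of $\RR^k\times X^z$.

Since $\pi_z(p)=p$ and $Y_z^o$ is open in $X_z$, we may shrink $V$ so that $\pi_z(V)\subseteq Y_z^o$. By Lemma~\ref{chart} and Proposition~\ref{product}(a), a point $p'\in V$ then lies in $Y_v^o$ if and only if $v\ge z$ and $\rho_z(p')\in Z_{z,v}^o$. So the restriction of $(g,\rho_z)$ to $V\cap Y_w$ is the required homeomorphism.
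\end{proof}

\subsection{Regularity and homeomorphism type of $L_{u,w}$}

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $n=\ell(w)-\ell(u)-1$ that $L_{u,w}$ is a closed $n$-ball with interior $L_{u,w}^o$. This suffices. Applied to each pair $u<z$ with $z\le w$, it shows that the closure of the stratum $L_{u,z}^o$ is the ball $L_{u,z}=\bigsqcup_{u<v\le z}L_{u,v}^o$. So $L_{u,w}$ is a regular CW complex with closure poset $(u,w]$.

If $n=0$, then $L_{u,w}=L_{u,w}^o$ is a point by Lemma~\ref{open-cell}. Let $n\ge1$ and put
\[
D=L_{u,w}\setminus L_{u,w}^o=\bigcup_{u<z<w}L_{u,z}.
\]
By induction $D$ is a regular CW complex with closure poset $(u,w)$, so it is an $(n-1)$-sphere by Theorem~\ref{sphere}. Its complement $L_{u,w}^o$ is open in $L_{u,w}$, and is homeomorphic to $\RR^n$ by Lemma~\ref{open-cell}.

For $u<z<w$, the link $L_{z,w}$ is a closed ball with interior $L_{z,w}^o$, again by induction. Its open cone $Z_{z,w}$ is therefore homeomorphic to a closed half-space of dimension $\ell(w)-\ell(z)$, with interior $Z_{z,w}^o$. By Lemma~\ref{local}, the compact space $L_{u,w}$ is an $n$-manifold with boundary $D$. Theorem~\ref{criterion} shows that it is a closed ball.
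\end{proof}

\end{document}
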